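\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\wh}{{\widehat{\mathfrak h}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf Generators of parafermion vertex operator algebras:\\[3pt] a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dong and Wang showed that the parafermion vertex operator algebra of a simple
Lie algebra at a positive integer level is generated by vectors of weights two
and three indexed by the positive roots. A short proof of their theorem is
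given, which does not assume the case of $sl_2$. The induction on monomials in
the earlier proofs is replaced by one elementary property of finite dimensional
$sl_2$-modules.
\end{abstract}

\section{Introduction}

This paper concerns the generation theorem of Dong and Wang \cite{DW} for
parafermion vertex operator algebras. We give a short proof of it for every
finite dimensional simple Lie algebra $\g$ and every positive integer level
$k$. The case $\g=sl_2$, due to Dong, Lam, Wang and Yamada \cite{DLWY}, is
proved together with the others.

Parafermions come from conformal field theory \cite{ZF}, and were placed in the
theory of vertex algebras in \cite{DL}. Let $V(k,0)$ be the universal affine
vertex operator algebra of $\g$ at level $k$, and $L(k,0)$ its simple quotient.
A Cartan subalgebra $\h$ generates a Heisenberg subalgebra in each of them. Its
commutant in $V(k,0)$ is denoted by $N(\g,k)$, and its commutant in $L(k,0)$ is
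the parafermion vertex operator algebra $K(\g,k)$. The theorem says that both
commutants are generated by explicit vectors $\omega_\alpha$ and $W^3_\alpha$,
where $\alpha$ runs over the positive roots. It has been applied to the
$C_2$-cofiniteness \cite{ALY} and to the representation theory \cite{DR} of
$K(\g,k)$.

The difficulty is to show that the algebra $V(k,0)(0)$ of $\h$-invariants
equals the subalgebra $U$ generated by $\h(-1)\1$ and the vectors
$x_{-\alpha}(-2)x_\alpha(-1)\1$. The proof in the 2009 preprint \cite{DW}
quotes the rank one theorem and then uses induction on the length of a monomial
$x_{\beta_1}(-n_1)\cdots x_{\beta_t}(-n_t)\1$, with further inductions on the
modes and a linear system of binomial coefficients. The shortest form of this
argument that we know is the one written out by Jiang and Wang
\cite[Theorem 2.1]{JW} for $osp(1|2n)$; it applies equally to simple Lie
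algebras. They deduce from \cite{DLWY} and \cite[Proposition 4.5.7]{LL} that $U$
is stable under the operators $x_\alpha(m)x_{-\alpha}(n)$, which removes the
linear system. The induction on length remains. It has two cases, according to
whether some $\beta_i+\beta_j$ is a root. In the first, one reorders the
monomial, merges two factors, separates them again by a large positive mode,
and controls the commutators. In the second, one uses the geometry of the root
system to find two opposite roots.

Our observation is that no analysis of monomials is needed. The subspace $V_d$
of $V(k,0)$ of conformal weight $d$ is a finite dimensional $\g$-module.
Therefore the zero mode $x_{-\alpha}(0)$ maps its $\h$-weight space $V_d(0)$
\emph{onto} $V_d(-\alpha)$, and for $d>0$ this gives
\begin{equation}\label{eq:key}
V_d(0)=\sum_{n=1}^{d}\Big(\h(-n)V_{d-n}(0)
+\sum_{\alpha\in\Delta}x_\alpha(-n)x_{-\alpha}(0)V_{d-n}(0)\Big),
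\end{equation}
where $\Delta$ is the root system. Given the stability of $U$, the equality
$U=V(k,0)(0)$ can be read off from \eqref{eq:key}.

As far as we know, this use of zero modes is new. The ideas behind the stability
of $U$ are not. Step 1 in the proof of Theorem \ref{thm:V} is a shortened form
of a calculation in \cite[Theorem 2.1]{DLWY}: we apply the same operator to a
different vector, so that one of two sums collapses to a single term. Step 2 is
the associativity argument of \cite[Proposition 4.5.7]{LL}, used as in
\cite{JW}. Both steps are proved in full. The passage from $V(k,0)(0)$ to the
two commutants follows \cite{DLWY} and \cite{DW}, but no result of these papers
is assumed.

Section 2 fixes the notation and proves the generation theorem for $V(k,0)(0)$.
Sections 3 and 4 deduce the theorems for $N(\g,k)$ and $K(\g,k)$. These three
results are Theorems 2.1, 3.1 and 4.2 of \cite{DW}. For the basic facts about
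vertex operator algebras we refer to \cite{FLM} and \cite{LL}.

\section{Vertex operator algebra $V(k,0)(0)$}

Let $\g$ be a finite dimensional complex simple Lie algebra of rank $l$, with
Cartan subalgebra $\h$, root system $\Delta$, positive roots $\Delta_+$ and
simple roots $\alpha_1,\dots,\alpha_l$. Normalize the invariant form
$\la\,,\ra$ so that long roots have square length $2$, and use it to identify
$\h^*$ with $\h$. For $\alpha\in\Delta_+$ put
$h_\alpha=2\alpha/\la\alpha,\alpha\ra$, and choose root vectors
$x_{\pm\alpha}$ with $[x_\alpha,x_{-\alpha}]=h_\alpha$. These three elements
span a subalgebra $\g^\alpha\cong sl_2$.

Fix an integer $k\ge1$. The vacuum module $V(k,0)$ of the affine Lie algebra
$\widehat\g$ carries operators $a(n)$, for $a\in\g$ and $n\in\Z$, with
\[
[a(m),b(n)]=[a,b](m+n)+mk\la a,b\ra\delta_{m+n,0},
\qquad a(n)\1=0\quad(n\ge0).
\]
It is a vertex operator algebra \cite{FZ}. We write
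$Y(u,z)=\sum_n u_nz^{-n-1}$, so that $(a(-1)\1)_n=a(n)$. The subspace $V_d$ of
conformal weight $d$ is finite dimensional, $V_0=\C\1$, and
\begin{equation}\label{eq:span}
V_d=\sum_{n=1}^d\g(-n)V_{d-n}\qquad(d>0).
\end{equation}
For $\lambda\in\h^*$, let $V(k,0)(\lambda)$ and $V_d(\lambda)$ be the subspaces
of $V(k,0)$ and $V_d$ on which $a(0)$ acts as $\lambda(a)$ for all $a\in\h$.
Zero modes are derivations, so $V(k,0)(0)$ is a subalgebra.

The subalgebra generated by a set means the smallest subspace that contains the
set and $\1$ and is closed under all products $u_nw$. Every subalgebra is stable
under the translation operator $Du=u_{-2}\1$, which satisfies $D\1=0$ and
$[D,a(-n)]=na(-n-1)$. We use the Jacobi identity in components: for
$a,b\in V(k,0)$ and $p,q,r\in\Z$,
\begin{equation}\label{eq:jacobi}
\sum_{i\ge0}\binom ri(a_{p+i}b)_{r+q-i}
=\sum_{i\ge0}(-1)^i\binom pi
\big(a_{r+p-i}b_{q+i}-(-1)^pb_{p+q-i}a_{r+i}\big).
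\end{equation}

When a root $\alpha\in\Delta_+$ is fixed, we abbreviate
$x_\alpha,x_{-\alpha},h_\alpha$ to $e,f,h$, and the positive integer
$k_\alpha=2k/\la\alpha,\alpha\ra$ to $\kappa$. The modes of $e$ commute with
one another, as do those of $f$, and
\begin{align*}
[h(m),e(n)]&=2e(m+n), & [e(m),f(n)]&=h(m+n)+m\kappa\delta_{m+n,0},\\
[h(m),f(n)]&=-2f(m+n), & [h(m),h(n)]&=2m\kappa\delta_{m+n,0}.
\end{align*}

\begin{thm}\label{thm:V}
The vectors $\alpha_i(-1)\1$ $(1\le i\le l)$ and
$x_{-\alpha}(-2)x_\alpha(-1)\1$ $(\alpha\in\Delta_+)$ generate $V(k,0)(0)$.
\end{thm}

\begin{proof}
Call $U$ the subalgebra they generate. It lies in $V(k,0)(0)$, and it is stable
under $D$ and under $\h(n)$ for all $n\in\Z$. In the first two steps we fix
$\alpha\in\Delta_+$.

\medskip
{\bf Step 1.} \emph{The vector $u^{(n)}=e(-n)f(-1)\1$ lies in $U$ for every
$n\in\Z$.}

Put $v=f(-2)e(-1)\1\in U$. For $n\le0$ the vector $u^{(n)}$ is $h(-1)\1$,
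$\kappa\1$ or $0$, and $u^{(1)}=h(-2)\1-\frac12h(1)v$. Now let $n\ge1$, assume
that $u^{(1)},\dots,u^{(n)}\in U$, and write $\equiv$ for congruence modulo $U$.
By \eqref{eq:jacobi} with $(p,q,r)=(-2,1,0)$,
\[
v_1u^{(n)}=\sum_{i\ge0}(i+1)f(-2-i)e(i+1)u^{(n)}
-\sum_{i\ge0}(i+1)e(-1-i)f(i)u^{(n)}.
\]
Since $e(i+1)u^{(n)}=\delta_{i,0}\kappa\,e(-n)\1$, the first sum equals
\[
\kappa f(-2)e(-n)\1=\kappa\big(Du^{(n)}-nu^{(n+1)}-h(-n-2)\1\big)
\equiv-n\kappa\,u^{(n+1)}.
\]
In the second sum, $f(i)u^{(n)}=\big(n\kappa\delta_{i,n}-h(i-n)\big)f(-1)\1$.
This vanishes for $i>n$, and for $0\le i\le n$ it gives
\[
e(-1-i)f(i)u^{(n)}=(2+n\kappa\delta_{i,n})u^{(n+1)}-h(i-n)u^{(i+1)}.
\]
The last term lies in $U$ if $i<n$ and is zero if $i=n$. So the second sum is
congruent to $(n+1)(n+2+n\kappa)u^{(n+1)}$, and
\begin{equation}\label{eq:coefficient}
0\equiv v_1u^{(n)}\equiv-(n+2)(n\kappa+n+1)\,u^{(n+1)}.
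\end{equation}
As $\kappa>0$, we get $u^{(n+1)}\in U$.

\medskip
{\bf Step 2.} \emph{$U$ is stable under $e(m)f(n)$ and $f(n)e(m)$ for all
$m,n\in\Z$.}

Let $w\in U$, and choose $r\ge0$ such that $e(j)w=0$ for $j\ge r$. By
\eqref{eq:jacobi} with $p=m-r$ and $q=n$, and by Step 1,
\[
e(m)f(n)w+\sum_{i\ge1}(-1)^i\binom{m-r}{i}e(m-i)f(n+i)w
=\sum_{i=0}^r\binom ri\big(u^{(r-m-i)}\big)_{r+n-i}w\in U.
\]
Since $f(n)w=0$ for large $n$, descending induction on $n$, for all $m$ at
once, gives $e(m)f(n)w\in U$. The commutator $[e(m),f(n)]$ preserves $U$, so
$f(n)e(m)w\in U$ as well.

\medskip
{\bf Step 3.} \emph{$V_d(0)\subset U$ for every $d\ge0$.}

In a finite dimensional $sl_2$-module, $e$ and $f$ map the weight space of
weight $0$ onto those of weights $2$ and $-2$ respectively, because this holds
in each irreducible module. For $\alpha\in\Delta_+$, apply this to
$\bigoplus_{j\in\Z}V_d(j\alpha)$, on which $\g^\alpha$ acts by zero modes and in
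which $V_d(j\alpha)$ is the weight space of weight $2j$. We obtain
\begin{equation}\label{eq:onto}
V_d(-\alpha)=x_{-\alpha}(0)V_d(0)\qquad\text{for all }\alpha\in\Delta,\ d\ge0.
\end{equation}
For $d>0$, the part of \eqref{eq:span} of $\h$-weight zero reads
\[
V_d(0)=\sum_{n=1}^d\Big(\h(-n)V_{d-n}(0)
+\sum_{\alpha\in\Delta}x_\alpha(-n)V_{d-n}(-\alpha)\Big),
\]
and substituting \eqref{eq:onto} gives \eqref{eq:key}. The operators in
$\h(-n)$ preserve $U$, and so does $x_\alpha(-n)x_{-\alpha}(0)$ by Step 2. Since
$V_0=\C\1\subset U$, induction on $d$ finishes the proof.
\end{proof}

The next two remarks are not needed for the theorems below.

\begin{rmk}\rm
The level matters only in \eqref{eq:coefficient}. Hence Theorem \ref{thm:V}
holds, as a statement about vertex algebras, for every $k\in\C$ such that
$nk_\alpha+n+1\ne0$ for all $n\ge1$ and $\alpha\in\Delta_+$. For $sl_2$ the same
coefficient occurs in \cite[Section 3.1]{AW}, where the levels at which it
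vanishes are also treated.
\end{rmk}

\begin{rmk}\rm
Dong and Ren \cite[Proposition 3.2]{DR} showed that the generators belonging to
simple roots suffice. Their refinement can be recovered as follows. Let $U'$ be
generated by $\h(-1)\1$ and the vectors $x_{-\alpha}(-2)x_\alpha(-1)\1$ with
$\alpha$ simple. For simple $\alpha$, Steps 1 and 2 show that $e(0)f(0)$
preserves $U'$. On the zero weight space of the irreducible $\g^\alpha$-module of
dimension $2j+1$, this operator acts as $j(j+1)$, while the automorphism
$\tau_\alpha=\exp(e(0))\exp(-f(0))\exp(e(0))$ acts as $(-1)^j$. Thus
$\tau_\alpha$ agrees on each $V_d(0)$ with a polynomial in $e(0)f(0)$, and so it
preserves $U'$. The $\tau_\alpha$ lift the simple reflections, and every root is
conjugate to a simple root under the Weyl group. Therefore $U'$ contains all the
generators in Theorem \ref{thm:V}.
\end{rmk}

\section{Vertex operator algebra $N(\g,k)$}

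Write $M_{\wh}(k,0)$ for the Heisenberg vertex operator algebra generated by
$\h(-1)\1$. Its commutant in $V(k,0)$ is
\[
N(\g,k)=\{w\in V(k,0)\mid \h(n)w=0\text{ for all }n\ge0\}.
\]
We need the standard structure theorem for Heisenberg modules
\cite[Theorem 1.7.3]{FLM}. Let $X$ be a graded $\wh$-module of level $k\ne0$,
with weights bounded below and with $\h(0)X=0$, and let $\Omega\subset X$ be the
subspace killed by all $\h(n)$, $n>0$. Then the map
\begin{equation}\label{eq:heis}
M_{\wh}(k,0)\otimes\Omega\to X,\qquad
a^1(-n_1)\cdots a^s(-n_s)\1\otimes w\mapsto a^1(-n_1)\cdots a^s(-n_s)w,
\end{equation}
where $a^i\in\h$ and $n_i>0$, is bijective. In particular
\begin{equation}\label{eq:tensor}
V(k,0)(0)=M_{\wh}(k,0)\otimes N(\g,k).
\end{equation}
The vertex operators of the two factors commute, so this is a tensor product of
vertex algebras.

For $\alpha\in\Delta_+$, with the abbreviations of Section 2, put
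\[
u=e(-1)f(-1)\1,\qquad y=e(-2)f(-1)\1-e(-1)f(-2)\1.
\]
The generators considered in \cite{DLY} and \cite{DW} are
\begin{align}
\omega_\alpha&=\frac1{2\kappa(\kappa+2)}
\big(-\kappa h(-2)\1-h(-1)^2\1+2\kappa u\big),\label{eq:omega}\\
W^3_\alpha&=\kappa^2h(-3)\1+3\kappa h(-2)h(-1)\1+2h(-1)^3\1
-6\kappa h(-1)u+3\kappa^2y.\label{eq:W}
\end{align}
Denote by $\widehat P_\alpha$ the subalgebra generated by these two vectors.

\begin{thm}\label{thm:N}
The $\dim\g-l$ vectors $\omega_\alpha$, $W^3_\alpha$ $(\alpha\in\Delta_+)$ belong
to $N(\g,k)$ and generate it. Equivalently, the subalgebras $\widehat P_\alpha$
together generate $N(\g,k)$.
\end{thm}

\begin{proof}
Fix $\alpha\in\Delta_+$. If $a\in\h$ and $\alpha(a)=0$, then $a(n)$ commutes with
all modes of $e,f,h$, and so kills $\omega_\alpha$ and $W^3_\alpha$ for $n\ge0$.
The operator $h(n)$ kills both vectors for $n=0$ and for $n>3$, by their
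weights. For the other values of $n$, the commutation relations give
\begin{align*}
h(1)u&=2h(-1)\1, & h(2)u&=2\kappa\1, & h(3)u&=0,\\
h(1)y&=4u-2h(-2)\1, & h(2)y&=0, & h(3)y&=-2\kappa\1.
\end{align*}
Substituting these in \eqref{eq:omega} and \eqref{eq:W}, and using
$[h(n),h(-n)]=2n\kappa$, we find $h(n)\omega_\alpha=h(n)W^3_\alpha=0$ for
$n=1,2,3$. Thus both vectors belong to $N(\g,k)$.

Let $N'\subset N(\g,k)$ be generated by all the $\omega_\alpha$ and
$W^3_\alpha$. For each $\alpha\in\Delta_+$, the subalgebra
$M_{\wh}(k,0)\otimes N'$ of \eqref{eq:tensor} contains $u$ by
\eqref{eq:omega}, then $y$ by \eqref{eq:W}, and hence
\[
f(-2)e(-1)\1=\tfrac12(Du-y)-h(-3)\1.
\]
By Theorem \ref{thm:V} this subalgebra is all of $M_{\wh}(k,0)\otimes N(\g,k)$.
Therefore $N'=N(\g,k)$.
\end{proof}

\section{Parafermion vertex operator algebra $K(\g,k)$}

Let $\pi:V(k,0)\to L(k,0)$ be the map onto the simple quotient. By definition,
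\[
K(\g,k)=\{w\in L(k,0)\mid \h(n)w=0\text{ for all }n\ge0\}.
\]
Applying \eqref{eq:heis} to the subalgebra $L(k,0)(0)$ of $\h$-invariants gives
\begin{equation}\label{eq:tensorL}
L(k,0)(0)=M_{\wh}(k,0)\otimes K(\g,k).
\end{equation}

\begin{thm}\label{thm:K}
The images of $\omega_\alpha$ and $W^3_\alpha$ $(\alpha\in\Delta_+)$ in $L(k,0)$
generate $K(\g,k)$.
\end{thm}

\begin{proof}
The map $\pi$ commutes with $\wh$, and $\h(0)$ acts semisimply on $V(k,0)$. Hence
$\pi$ sends $N(\g,k)$ into $K(\g,k)$, and $V(k,0)(0)$ onto $L(k,0)(0)$. By
\eqref{eq:tensor}, the subspace $M_{\wh}(k,0)\otimes\pi(N(\g,k))$ of
\eqref{eq:tensorL} is then the whole space. So $\pi(N(\g,k))=K(\g,k)$, and
Theorem \ref{thm:N} applies.
\end{proof}

\begin{rmk}\rm
The statement in \cite{DW} also records that $K(\g,k)$ is simple. This is
independent of the generators, and we recall the usual argument (compare
\cite[Lemma 3.1]{DLY}). Let $0\ne w\in K(\g,k)$. Since $L(k,0)$ is simple, it is
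spanned by the vectors $a_nw$ with $a\in L(k,0)$ and $n\in\Z$
\cite[Corollary 4.2]{DM}. Those with $a\in L(k,0)(0)$ therefore span
$L(k,0)(0)$. They lie in $M_{\wh}(k,0)\otimes I$, where $I$ is the ideal of
$K(\g,k)$ generated by $w$. By \eqref{eq:tensorL}, $I=K(\g,k)$.
\end{rmk}

\end{document}
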